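\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\HF}{\mathbf{HF}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\qs}{\mathbf{q}}
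\newcommand{\ws}{\mathbf{w}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\zs}{\mathbf{z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tw}{Tw}

\title{A short proof of the equivariant link surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the equivariant link surgery formula of Hendricks,
Mallick, Stoffregen and Zemke, and of the naturality theorem behind it. We add
the attaching curves of the surgered manifold to the surgery hypercube as an
initial vertex, which makes the hypercube rigid. We then deduce continuity and
handleswap invariance from group theory, without counting holomorphic curves.
\end{abstract}

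\maketitle
\tableofcontents

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS04} assign a chain complex $\CF^-(Y,\ps)$ to a
closed, connected, oriented 3-manifold $Y$ with basepoints $\ps$. We work over
$\F=\Z/2$, take one power series variable for each basepoint, and sum over all
$\Spin^c$ structures. Juh\'asz, Thurston and Zemke \cite{JTZ} proved that this
complex is natural, so a diffeomorphism $\Phi$ of $(Y,\ps)$ induces a chain map
$\CF(\Phi)$, well defined up to homotopy. These maps have applications in
dimension four (see e.g.\ \cite{DHM}), and one would like to compute them from a
surgery presentation.

For the complex itself, this is done by the surgery formulas of
\cite{OSInt,MO,Zem23}. To an $\ell$-component link $L\subset Y$ with Morse
framing $\Lambda$ they associate a complex $\cC_\Lambda(Y,L)$ and a homotopy
equivalence
\[
\Gamma\colon \CF^-(Y_\Lambda(L),\ps)\to \cC_\Lambda(Y,L),
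\]
where $\ps$ has one point for each component of $L$. The complex is a box tensor
product $\cX_\Lambda(Y,L)\boxtimes\cD^\ell$ of a type-$D$ module over the link
surgery algebra $\cL_\ell$ with the module of $\ell$ solid tori \cite{Zem21}.

Hendricks, Mallick, Stoffregen and Zemke \cite{HMSZ} showed that a symmetry
$\phi$ of $L$ induces maps $\cX(\phi)$ and $\cC(\phi)$ on these objects. The
symmetry may permute the components and reverse some of them. In this paper, we
give a new proof of their main result.

\begin{thm}[{\cite[Theorems 1.1, 1.11 and 14.1]{HMSZ}}]\label{thm:main}
Let $\phi\colon(Y,L)\to(Y,L)$ be a diffeomorphism of strongly framed links
preserving $\Lambda$, and let $\Phi$ be the induced diffeomorphism of
$(Y_\Lambda(L),\ps)$.
\begin{enumerate}
\item There is a chain homotopy $\cC(\phi)\circ\Gamma\simeq\Gamma\circ\CF(\Phi)$.
\item Let $\Phi'$ be isotopic to $\Phi$ and fix a point $p_0$. The natural
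isomorphism $H_*\cC_\Lambda(Y,L)\cong\HF^-(Y_\Lambda(L),p_0)$ intertwines
$\cC(\phi)$ with $\HF(\Phi')$.
\end{enumerate}
\end{thm}

For $\ell=1$, part (1) is the equivariant knot surgery formula. Most of the
difficulty lies in showing that $\cX(\phi)$ is well defined. This is the content
of the following theorem, which we also prove.

\begin{thm}[{\cite[Theorems 1.13 and 13.1]{HMSZ}}]\label{thm:nat}
Any two meridional complete systems $\scH,\scH'$ for a strongly framed link are
related by a homotopy equivalence of type-$D$ modules $\Psi_{\scH\to\scH'}$,
well defined up to homotopy. These maps satisfy
\[
\Psi_{\scH\to\scH}\simeq\id\qquad\text{and}\qquad
\Psi_{\scH'\to\scH''}\circ\Psi_{\scH\to\scH'}\simeq\Psi_{\scH\to\scH''}.
\]
The same holds for the complexes $\cC_\Lambda$.
\end{thm}

\subsection{Outline of the proof}

The original proof occupies Sections 10--14 of \cite{HMSZ}. We replace four of
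its steps.

\begin{enumerate}
\item \emph{Knot shadows.} In \cite{HMSZ}, shadows are compared using $\Spin$
bordism, a relative Chern class formula, and Alexander gradings built from these.
We instead make the attaching set of $Y_\Lambda(L)$ an initial vertex of the
hypercube. This vertex normalizes all the others, so two enlarged hypercubes are
joined by a unique nonzero class of degree zero morphisms
(Proposition~\ref{prop:rigid}). It also makes $\Gamma$ part of the object whose
naturality we prove.

\item \emph{Continuity.} In \cite{HMSZ}, isotopies are handled by counting
polygons with moving boundary conditions. We observe that the automorphism group
of the module is profinite, while the group of diffeomorphisms isotopic to the
identity is infinite and simple (Proposition~\ref{prop:cont}).

\item \emph{Handleswaps.} We need no genus two polygon count. Handleswap
invariance follows from continuity and the formal properties of stabilization, by
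one relation in the genus two Goeritz group (Proposition~\ref{prop:swap}).

\item \emph{Basepoints.} In \cite{HMSZ}, the passage to one basepoint uses a
chain level formula for swapping two basepoints. We take a colimit over all sets
of basepoints (Proposition~\ref{prop:base}).
\end{enumerate}

We introduce no new moduli spaces. The analytic input consists of the standard
facts (F1)--(F3) of Section~\ref{sec:facts}, the free-stabilization maps, and the
non-equivariant surgery theorem.

\subsection{Earlier work}

We keep the definitions of \cite{HMSZ} and its plan of applying \cite{JTZ} to the
link exterior, but we use none of the results proved there. Thurston's simplicity
theorem already appears in \cite{HMSZ}, where it reduces continuity to the case
of Hamiltonian isotopies.

Proposition~\ref{prop:rigid} refines the filling construction of
\cite[Lemma 8.6]{MO}, and the homology computation preceding it is a version of
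\cite[Lemma 8.15]{Zem23}. Comparing two diagrams through a third, and working
modulo powers of $U$, are familiar from \cite{JTZ,Sei} and \cite{OSInt,MO}. The
finger moves in Lemma~\ref{lem:wind} follow \cite{Juh}. Lemma~\ref{lem:finite}
reflects the mirror symmetry between the punctured torus and the nodal cubic;
compare \cite{LP}. Abouzaid and Manolescu \cite{AM} phrased the axioms of
\cite{JTZ} in terms of splittings, as we do. That the other axioms allow one to
simplify the handleswap axiom is used in \cite[Lemma 11.3]{HHSZ}, but we know of
no earlier statement that they imply it. That moving a single basepoint acts
trivially on $\HF^-$ is due to Zemke \cite{Zem26}. Naturality theorems for
related theories are proved in \cite{GK,GM}.

\subsection{Organization}

Sections~\ref{sec:top}--\ref{sec:floer} contain the background, along with a
finiteness lemma. Section~\ref{sec:base} treats basepoints. We prove rigidity in
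Section~\ref{sec:cubes}, Theorem~\ref{thm:nat} in Section~\ref{sec:nat}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Topological background}\label{sec:top}

\subsection{Strongly framed links}

Let $\bT=S^1\times S^1$ be the boundary of $S^1\times D^2$, and let
$e(x,y)=(\bar x,\bar y)$ be the elliptic involution. Fix a small $e$-invariant
disk $D\subset\bT$ centered at $p=(1,1)$. Let $c\subset D$ be an $e$-invariant
arc of the longitude $S^1\times\{1\}$, with endpoints $w$ and $z$. We use three
$e$-invariant curves,
\[
\beta_0=\{1\}\times S^1,\qquad \beta_1=\{-1\}\times S^1,\qquad
\beta_*=S^1\times\{-1\}.
\]
Only $\beta_0$ meets $c$. The curves $\beta_0$ and $\beta_1$ are isotopic in
$\bT\setminus\{w\}$, and also in $\bT\setminus\{z\}$.

A link is \emph{strongly framed} if a neighborhood of each component is
identified with $S^1\times D^2$. A \emph{diffeomorphism of strongly framed links}
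is given on each of these by $\id$ or $e$. We may assume that $\Lambda$ is the
longitudinal framing, since a shear of $S^1\times D^2$ commutes with $e$. Let $M$
be the exterior of $L$. Its $i$-th boundary torus contains copies
$D_i,c_i,p_i,w_i,z_i$ of the objects above. We make $M$ a sutured manifold with
sutures $\partial D_i$ and $R_-=\bigcup D_i$. The diffeomorphism $\Phi$ extends
$\phi|_M$ by $\id$ or $e$ on each surgery torus, and it permutes
$\ps=\{p_1,\dots,p_\ell\}$.

\subsection{Framed splittings}

\begin{define}
A \emph{framed splitting} $\fS$ consists of the following data.
\begin{enumerate}
\item A closed, connected, oriented surface $\Sigma$, containing disjoint copies
$D_1,\dots,D_\ell$ of $D$. We write $\Sigma^\circ$ for the complement of their
interiors.
\item Handleslide classes $A$ and $B$ of attaching sets on $\Sigma^\circ$.
Compressing $\Sigma$ along $A$ gives $\ell$ spheres, and compressing along $B$
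gives $\ell$ tori, each containing one disk $D_i$.
\item A \emph{framing}: an identification of each of these tori with $\bT$,
standard near $D_i$, up to isotopy.
\end{enumerate}
An \emph{isomorphism} is a diffeomorphism which is standard near the disks and
preserves $A$, $B$ and the framing. Isotopies are stationary near the disks.
\end{define}

The tori in (3) do not depend on the representative of $B$, since they are the
inner boundary of the compression body determined by $B$. Any Heegaard surface
$\Sigma^\circ$ of $M$ gives a framed splitting on
$\Sigma=\Sigma^\circ\cup\bigcup D_i$. This closed surface is a Heegaard surface
of both $Y$ and $Y_\Lambda(L)$.

For $t\in\{0,1\}^\ell$, add the curve $\beta_{t_i}$ in the $i$-th torus to $B$,
for each $i$. This gives a handleslide class $B_t$ on
$\Sigma\setminus(\ws\cup\zs)$. Define $B_*$ in the same way using $\beta_*$. We
write $\lambda_i\subset\Sigma$ for a lift of the longitude of the $i$-th torus.

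\subsection{Loops of Heegaard moves}

A \emph{sutured splitting} is a compact oriented surface with boundary, together
with two handleslide classes of attaching sets. We use the main theorem of
\cite{JTZ} in the special case where $\alpha$- and $\beta$-equivalences act by
the identity.

\begin{thm}[{\cite[Theorem 2.38]{JTZ}}]\label{thm:JTZ}
Suppose $F$ assigns an object of a category to each sutured splitting of a
manifold diffeomorphic to $M$. Suppose it assigns isomorphisms to
diffeomorphisms, functorially, and to stabilizations. Assume that:
\begin{enumerate}
\item diffeomorphisms isotopic to the identity act trivially;
\item stabilization maps commute with diffeomorphisms, and with each other when
performed in disjoint disks;
\item the diffeomorphism in every simple handleswap acts trivially.
\end{enumerate}
Then any two Heegaard surfaces of $M$ are connected by stabilizations,
destabilizations and ambient isotopies, and the composite isomorphism is
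independent of the sequence of moves.
\end{thm}

All we need to know about the diffeomorphism in (3) is that it is supported in a
connected summand which is the genus two splitting of $S^3$, and that it
preserves that splitting.

We will use Thurston's theorem \cite{Thu}, \cite[Theorem 2.1.1]{Ban} twice. It
states that, for a connected smooth manifold $N$ without boundary, the group
$\Diff_0(N)$ of diffeomorphisms compactly isotopic to the identity is simple.

\section{Algebraic background}\label{sec:alg}

In this section, we combine a type-$D$ module over $\cL_\ell$ and a map $\Gamma$
into one object.

\subsection{Labels and modules}

Put $R_0=\F[W,Z]$ and $R_1=\F[U,T,T^{-1}]$, and write $U=WZ$ in $R_0$. Define
ring maps $\sigma,\tau\colon R_0\to R_1$ by
\[
\sigma(W^iZ^j)=U^iT^{j-i}\qquad\text{and}\qquad\tau(W^iZ^j)=U^jT^{j-i}.
\]
These are the localizations at $Z$ and at $W$, respectively.

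Let $\cP$ be the following category. Its objects, called \emph{types}, are the
points of $\{0,1\}^\ell$ together with an initial object $*$. Its morphisms are
called \emph{labels}. A label $a\colon s\to t$ between cube points $s\le t$ is a
choice of one of the symbols $\sigma_i,\tau_i$ for each $i$ with $s_i<t_i$.
Labels with source $*$ involve no symbols. The \emph{length} of $a$ is
$|a|=|t|-|s|$, where $|t|=\sum t_i$ and $|*|=-1$. An \emph{edge} is a label of
length one.

A label of length two has exactly two factorizations into edges. Exchanging such
pairs connects any two paths of edges from $*$ to $t$: we can move any coordinate
to the front, and there switch $\sigma_i$ with $\tau_i$.

Set $R_t=R_{t_1}\otimes\dots\otimes R_{t_\ell}$ and $R_*=\F[U_1,\dots,U_\ell]$.
Each label $a\colon s\to t$ gives a map of $R_*$-algebras $R_a\colon R_s\to R_t$.
Let $I=(U_1,\dots,U_\ell)$, and let $\bR_t$ be the $I$-adic completion of $R_t$.

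\begin{define}
A \emph{module} $X$ consists of finitely generated free $\bR_t$-modules $X_t$ and
$R_a$-semilinear maps $\delta_a\colon X_s\to X_t$, one for each label, such that
$\sum_{a=a''a'}\delta_{a''}\delta_{a'}=0$ for every $a$. The complex
$\Mor(X,X')$ consists of families of semilinear maps $f_a\colon X_s\to X'_t$,
with
\[
(\partial f)_a=\sum_{a=a''a'}\bigl(\delta'_{a''}f_{a'}+f_{a''}\delta_{a'}\bigr).
\]
We write $[X,X']$ for its homology, and $[X,X']_N$ for the homology of its
reduction modulo $I^N$.
\end{define}

The part $\cX$ of $X$ with $t\ne*$ is exactly a type-$D$ module over $\cL_\ell$,
and $\cC=\cX\boxtimes\cD^\ell$ is the complex $\bigoplus_{t\neq*}X_t$. The
remaining data are a complex $X_*$ and a chain map
$\Gamma=\sum_{t\neq*}\delta_{*\to t}\colon X_*\to\cC$. A cycle $f\in\Mor(X,X')$
consists of a chain map $f_*\colon X_*\to X'_*$, a type-$D$ homomorphism
$f_{\cX}$, and a homotopy
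\begin{equation}\label{eq:square}
(f_{\cX}\boxtimes\id)\circ\Gamma\simeq\Gamma'\circ f_*.
\end{equation}

If every diagonal component $f_{\id_t}$ is a homotopy equivalence, then so is
$f$. Indeed, if $H$ contracts the diagonal part of $\Cone(f)$, then $\partial H$
is the identity plus a nilpotent map, and hence is invertible.

\begin{rem}
Maps and homotopies over the $I$-adic completion remain valid over the chiral
completion of \cite{Zem21}, whose topology is coarser. Our results therefore hold
for both.
\end{rem}

\subsection{A finiteness lemma}

Call $X$ \emph{coherent} if $\Gamma$ is a homotopy equivalence over $\bR_*$, and
every edge $s\to t$ with $s\ne*$ induces a homotopy equivalence
$\bR_t\otimes X_s\to X_t$.

\begin{lem}\label{lem:finite}
If $X$ and $X'$ are coherent, then each $[X,X']_N$ is finite, and the map
$[X,X']\to\varprojlim_N[X,X']_N$ is a bijection.
\end{lem}

\begin{proof}
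It suffices to show that $[X,X']_1$ is finite. Indeed, $\Mor/I^N$ is a finite
iterated extension of copies of $\Mor/I$, and a tower of finite groups has
vanishing $\varprojlim^1$.

The components with source $*$ form the subcomplex $\Hom(X_*,\Cone\Gamma')/I$,
which is acyclic. Filter the quotient by length. The first page of the spectral
sequence is $\bigoplus_aK_a$, where $K_a$ is the homology of
$\Hom(\bR_t\otimes X_s,X'_t)/I$. This is finitely generated over $R_t/I$. Each
coordinate of $a$ is one of $\id_0,\id_1,\sigma,\tau$. The differential is a sum
of $\ell$ commuting maps, the $i$-th of which has the form
\[
K_{\id_0}\oplus K_{\id_1}\to K_\sigma\oplus K_\tau.
\]
By coherence, the two maps out of $K_{\id_1}$ are isomorphisms, and the two maps
out of $K=K_{\id_0}$ are the localizations at $Z$ and $W$.

Let $Q$ be the tensor product of the other $\ell-1$ factors of $R_t/I$. We claim
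that the kernel and cokernel of the displayed map are finitely generated over
$Q$. Canceling one isomorphism leaves a map which factors as
\[
K\to K/WK\oplus K/ZK\to K_\tau.
\]
Since $WZ=0$, the kernel and cokernel of the first arrow are killed by $W$ and
$Z$, so they are finitely generated over $Q$. The second arrow is the \v{C}ech
complex of a coherent sheaf on $\mathbb{P}^1_Q$. Its homology is finitely
generated by Serre's finiteness theorem. This proves the claim.

Localization is exact, so the kernels form a system of the same kind in the other
$\ell-1$ coordinates, and so do the cokernels. By induction, the second page is
finite.
\end{proof}

\section{Background on the link surgery formula}\label{sec:floer}

In this section, we fix a framed splitting and describe the polygon counts of
\cite{Zem23}. We allow each attaching set to have its own shadows.

\subsection{Attaching sets and shadows}

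An \emph{alpha object} is an attaching set equivalent to $A$ in
$\Sigma\setminus(\ws\cup\zs)$. A \emph{beta object of type $t$} is an attaching
set $b$ in the class $B_t$, together with 1-chains $S^b_1,\dots,S^b_\ell$, its
\emph{shadows}. All objects must miss $c_i$, except beta objects with $t_i=0$. We
set $S_i^b=0$ if $t=*$, and $S_i^b=c_i$ if $t_i=0$. If $t_i=1$, then $S_i^b$ is
any 1-cycle such that
\begin{equation}\label{eq:shadow}
\gamma\cdot S_i^b=\gamma\cdot\lambda_i\quad\text{for every curve $\gamma$ of $b$.}
\end{equation}
Equation~\eqref{eq:shadow} also holds in the first two cases, since it holds for
the standard curves and is preserved by isotopies and handleslides.

A \emph{complete collection} $\qs$ is a choice of $q_i\in\{w_i,z_i\}$ for each
$i$. A finite family of objects is \emph{admissible} if it is in general position
and, for every $\qs$, each nonzero periodic domain with $n_{\qs}=0$ has both
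positive and negative multiplicities.

\begin{lem}\label{lem:wind}
Given finitely many admissible families, any object $b$ can be isotoped so that
adding it to each family gives an admissible family. The isotopy can avoid any
given disks which miss $b$ and the basepoints.
\end{lem}

\begin{proof}
Each component of $\Sigma\setminus b$ contains exactly one pair $w_i,z_i$. From
each side of each curve $\gamma$ of $b$, push one finger toward each of the two
basepoints on that side. Stop so close to the basepoint that no old curve lies in
between. Later fingers cross the short path from the basepoint to the tip
algebraically zero times.

Let $P$ be a periodic domain with $n_{\qs}(P)=0$, and let $m$ be the coefficient
of $\gamma$ in $\partial P$. Two fingers of $\gamma$ end near points of $\qs$,
one from each side, and the multiplicities of $P$ in their tips are $m$ and $-m$.
If $P\ge0$, then $\partial P$ therefore does not involve $b$, and so $P=0$.
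\end{proof}

\subsection{Polygon counts}

We say $\qs$ is \emph{compatible} with a label $a$ if $q_i=w_i$ whenever $a$
involves $\sigma_i$, and $q_i=z_i$ whenever $a$ involves $\tau_i$. Write
$R=R_{(1,\dots,1)}$. Let $\iota_{\qs}\colon R_t\to R$ be the injection which
applies $\sigma$ or $\tau$ to each factor $R_0$, according as $q_i$ is $w_i$ or
$z_i$.

Consider a class $\psi$ of polygons whose sides are some alpha objects followed
by beta objects $b_0,\dots,b_k$. Suppose the corner between $b_{j-1}$ and $b_j$
carries a label $a_j$ between their types, and let $t$ be the type of $b_k$.
Choose $\qs$ compatible with every $a_j$. The \emph{weight} of $\psi$ is the
element of $R_t$ whose image under $\iota_{\qs}$ is
\begin{equation}\label{eq:weight}
\prod_{i=1}^\ell U_i^{n_{q_i}(\psi)}T_i^{h_i(\psi)},\qquad
h_i(\psi)=\sum_{j}\partial_{b_j}\psi\cdot S_i^{b_j}.
\end{equation}
Our sign convention is $\partial\psi\cdot c_i=n_{z_i}-n_{w_i}$. The weight exists
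and is independent of $\qs$. Indeed, if $t_i=0$, its $i$-th factor is
$W_i^{n_{w_i}}Z_i^{n_{z_i}}$. Otherwise, either some $a_j$ determines $q_i$, or
no side meets $c_i$ and $n_{w_i}=n_{z_i}$.

The operation $\mu_n$ counts rigid polygons with these weights. Coefficients of
inputs are carried to $R_t$ by the later labels, and the output has the composite
label. After applying $\iota_{\qs}$, this is an ordinary polygon count with
twisted coefficients. By admissibility it is finite modulo each $I^N$.

For $b$ of type $t$, let $\CF(\alpha,b)$ be the free $\bR_t$-module on
$\bT_\alpha\cap\bT_b$. For $b,b'$ of types $s,t$ and a label $a\colon s\to t$,
let $CF(b,b';a)$ be the free $R_t$-module on those $\xs\in\bT_b\cap\bT_{b'}$
whose $\Spin^c$ structure is torsion for the compatible collections $\qs$. Each
such $\qs$ gives a Maslov grading $\gr_{\qs}$. We normalize it so that the top
class of $HF^-(\Sigma,b,b',\qs)$ has degree zero, and we grade $R_t$ through
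$\iota_{\qs}$, with $\gr(U_i)=-2$ and $\gr(T_i)=0$. Set
\[
C_d(b,b';a)=\{x\in CF(b,b';a):\ \gr_{\qs}(x)=d\text{ for every compatible }\qs\},
\]
and write $H_d(b,b';a)$ for the homology. Pairs of alpha objects are treated like
pairs of type $*$.

On these complexes $\mu_n$ has degree $n-2$, by (F2) below. A composite label
with source $*$ forgets its symbols, but this is harmless: if $t_i=1$, then $w_i$
and $z_i$ are adjacent in the diagram of the output.

\subsection{Standard results}\label{sec:facts}

We quote three facts about holomorphic polygons.

\smallskip\noindent
\textbf{(F1) Floer data} \cite{OS04,Lip,MO}, \cite[Section 9]{Sei}. An ordered
admissible family admits \emph{Floer data}, meaning regular families of almost
complex structures for all its polygons, consistent with gluing. The resulting
$\mu_n$ satisfy the $A_\infty$ relations. Floer data on subfamilies extend to the
whole family if they agree on overlaps. They can also be pushed forward by
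diffeomorphisms.

\smallskip\noindent
\textbf{(F2) Invariance} \cite{OS04,OSLinks,Lip}. Fix basepoints containing one
or both of $w_i,z_i$ for each $i$. If two attaching sets are handleslide
equivalent in their complement, then the triangle map with the top class of the
torsion $\Spin^c$ structure is a homotopy equivalence, also with twisted
coefficients. If all but at most one of the inputs of $\mu_n$ are torsion
generators for such equivalent pairs, then $\mu_n$ preserves $\Spin^c$ structures
and has Maslov degree $n-2$. Finally, in the torsion $\Spin^c$ structure, $HF^-$
of $\#^kS^1\times S^2$ with $\ell$ basepoints is $V\otimes R_*/(U_i-U_j)$. Here
$V$ is an exterior algebra on $k$ generators of degree $-1$.

\smallskip\noindent
\textbf{(F3) Stabilization} \cite[Section 10]{OS04}, \cite[Section 12]{Lip},
\cite[Proposition 6.5]{HHSZ}. Take an admissible family, and disjoint disks which
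miss the curves and shadows and over which the Floer data are split. Replace each
disk by a punctured torus containing curves $\xi,\eta$ which cross once. Add a
small translate of $\xi$ to each alpha object and of $\eta$ to each beta object,
so that two translates of one curve meet in two points. Let $\hat\xs$ be $\xs$
together with the unique, or top degree, intersection point in each torus. The
new family is admissible, and $\xs\mapsto\hat\xs$ preserves top classes. Given
$N$, if all the necks are long enough, then
\[
\mu_n(\hat\xs_1,\dots,\hat\xs_n)\equiv\mu_n(\xs_1,\dots,\xs_n)^{\wedge}\pmod{I^N}.
\]
As usual, the lengths need not be equal, and one may interpolate between long
necks prescribed on disjoint subfamilies; see \cite[Section 5]{Zem26} and
\cite{HHSZExact} for changes of neck length.

\section{Diffeomorphisms and basepoints}\label{sec:base}

In this section, we compare diffeomorphism maps for different sets of basepoints.
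For a finite non-empty set $\ws\subset Y$ and $x\notin\ws$, there is a
free-stabilization map
\[
S_x^+\colon\CF^-(Y,\ws)\to\CF^-(Y,\ws\cup\{x\}).
\]
These maps commute with diffeomorphisms and with each other, up to homotopy
\cite[Section 5]{Zem26}. In a suitable diagram, the target is the cone of
$U_x+U_w$ on $\CF^-(Y,\ws)[[U_x]]$, for some $w\in\ws$, and $S_x^+$ is the
inclusion into the codomain of this cone \cite[Proposition 6.5]{OSLinks}. Hence
$S_x^+$ is a quasi-isomorphism.

\begin{prop}\label{prop:base}
Let $\Phi_0$ and $\Phi_1$ be isotopic orientation preserving diffeomorphisms of
$Y$, with $\Phi_j(\ws_j)=\ws_j$. The isomorphism
$\HF^-(Y,\ws_0)\cong\HF^-(Y,\ws_1)$ given by free-stabilizing to $\ws_0\cup\ws_1$
intertwines $\HF(\Phi_0)$ with $\HF(\Phi_1)$.
\end{prop}

\begin{proof}
The groups $\HF^-(Y,\ws)$ form a directed system of isomorphisms, indexed by the
finite non-empty subsets of $Y$. Every orientation preserving diffeomorphism acts
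on the colimit, whether or not it fixes a point. The kernel of this action
contains all diffeomorphisms isotopic to the identity relative to some point. It
thus meets $\Diff_0(Y)$ in a nontrivial normal subgroup, which is all of
$\Diff_0(Y)$. So $\Phi_0$ and $\Phi_1$ act in the same way.
\end{proof}

\section{Rigidity of surgery hypercubes}\label{sec:cubes}

In this section, all objects belong to an ordered admissible family with fixed
Floer data. We write $yx$ for the product $\mu_2(x,y)$ on homology.

\subsection{Top degree classes}

\begin{lem}\label{lem:top}
Let $b,b'$ be beta objects and let $a\colon s\to t$ be a label between their
types.
\begin{enumerate}
\item $H_d(b,b';a)=0$ for $d>0$, and $H_0(b,b';a)$ is free of rank one over
$\F[T_i^{\pm1}:t_i=1]$. We call its basis elements \emph{generators}.
\item A product of two generators is a generator.
\item If $s\ne*$ or $t=*$, then a generator induces a homotopy equivalence
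$\bR_t\otimes\CF(\alpha,b)\to\CF(\alpha,b')$.
\end{enumerate}
\end{lem}

\begin{proof}
We first remove the shadows. Suppose $t_i=1$. By \eqref{eq:shadow}, the
intersection number of a path in $\bT_b$ with $S_i^b-\lambda_i$ is the change
along the path of an integer valued function $u_i^b$. Put $u_i^\alpha=0$ for
alpha objects. Rescale each intersection point $\xs$ of two objects $b,b'$ by
$T_i^{\pm(u_i^b(\xs)-u_i^{b'}(\xs))}$. With the appropriate sign, this replaces
every $S_i^b$ in \eqref{eq:weight} by $\lambda_i$. If all sides of $\psi$ are
beta objects, the exponent of $T_i$ becomes $\partial\psi\cdot\lambda_i=0$.
Otherwise we obtain the usual twisted coefficients.

After rescaling, $CF(b,b';a)$ is an untwisted link Floer complex tensored with a
Laurent polynomial ring. It uses both $w_i$ and $z_i$ if $t_i=0$, and only $q_i$
otherwise. If $s\ne*$ or $t=*$, then $b$ and $b'$ are equivalent in the
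complement of these basepoints, and (F2) gives (3).

In every case, (F2) lets us replace $b$ and $b'$ by standard sets for which $w_i$
and $z_i$ lie in the same region whenever $t_i=0$. The complex is then
$CF^-(\#^kS^1\times S^2)\otimes_{R_*}R_t$ for some $k$. As $R_t$ is free over
$R_*$, we obtain
\begin{equation}\label{eq:homology}
H_*CF(b,b';a)\cong V\otimes R_t/(U_i-U_j),
\end{equation}
and all the gradings $\gr_{\qs}$ agree on $V$. Monomials of $R_t$ have
non-positive degrees. If $t_i=0$, both choices of $q_i$ are compatible with $a$.
So a monomial has degree zero for all compatible $\qs$ exactly when it involves
only the $T_i$. This proves (1).

For (2), choose $\qs$ compatible with both labels, and extend scalars along the
flat map $\iota_{\qs}$. By \eqref{eq:homology}, an element of $H_0$ is a
generator exactly when its image is a unit times the top class. After rescaling
in every coordinate, the product is the untwisted triangle map. At least one
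factor is the top class of a pair which is equivalent in $\Sigma\setminus\qs$, so
(F2) gives (2).
\end{proof}

By (1) and (2), generators can be \emph{canceled}: if $\Theta\in H_0(b,b';a)$ is
a generator, then $x\mapsto x\Theta$ is a bijection
$H_0(b',b'';a')\to H_0(b,b'';a'a)$.

\subsection{Cubes with an initial vertex}

\begin{define}
A \emph{cube} $\cB$ consists of a beta object $b_t$ of each type $t\in\cP$,
including $t=*$, and a chain $\theta_a\in C_{|a|-1}(b_s,b_t;a)$ for each
non-identity label $a\colon s\to t$. The chains on edges must represent
generators, and for every $a$ we require
\begin{equation}\label{eq:MC}
\sum_{a=a_n\cdots a_1}\mu_n(\theta_{a_1},\dots,\theta_{a_n})=0.
\end{equation}
\end{define}

Thus a cube is a twisted complex. For cubes $\cB,\cB'$, a morphism of degree $k$
is a family $f_a\in C_{|a|+k}(b_s,b'_t;a)$ indexed by all labels. These form a
complex $\Mor(\cB,\cB')$ under $\mu_1^{\Tw}$, with product $\mu_2^{\Tw}$.

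\begin{prop}\label{prop:rigid}\leavevmode
\begin{enumerate}
\item Any admissible family $(b_t)_{t\in\cP}$ underlies a cube.
\item For any cubes $\cB$ and $\cB'$, we have $H_0\Mor(\cB,\cB')\cong\F$. The
diagonal components of the nonzero class are generators. A product of nonzero
classes is nonzero.
\item The conclusions of \textup{(2)} remain true if the vertex $*$ is deleted
from both cubes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a generator $\Theta_t\in H_0(b_*,b_t)$ for each $t\ne*$. Give the edge
$*\to(0,\dots,0)$ the class $\Theta_{(0,\dots,0)}$. Define the class of any other
edge $a\colon s\to t$ by $\theta_a\Theta_s=\Theta_t$. By cancellation, the two
factorizations of a label of length two have the same product, so \eqref{eq:MC}
can be solved in length two. For $|a|\ge3$ we proceed by induction. The terms of
\eqref{eq:MC} with $n\ge2$ add up to a cycle of degree $|a|-2>0$, which is a
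boundary by Lemma~\ref{lem:top}.

(2) Filter $\Mor(\cB,\cB')$ by length. In total degree $k$, the first page is
$\bigoplus_aH_{|a|+k}(b_s,b'_t;a)$. This vanishes for $k>0$. For $k=0$ only
identities contribute, and for $k=-1$ only identities and edges do. Hence
$H_0\Mor(\cB,\cB')$ is the space of families $f_t\in H_0(b_t,b'_t;\id_t)$ such
that
\begin{equation}\label{eq:edge}
f_t\theta_a=\theta'_af_s\quad\text{for every edge $a\colon s\to t$.}
\end{equation}

Let $\Theta_t$ be the product of the edge classes of $\cB$ along a path from $*$
to $t\neq*$. It is a generator, and it is independent of the path by
\eqref{eq:MC} in length two. Define $\Theta'_t$ similarly. A solution of
\eqref{eq:edge} satisfies
\begin{equation}\label{eq:normal}
f_t\Theta_t=\Theta'_tf_*,
\end{equation}
so it is determined by $f_*\in H_0(b_*,b'_*)=\F$.

Conversely, let $f_*$ be nonzero, and define the generators $f_t$ by
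\eqref{eq:normal}. Then \eqref{eq:edge} holds for the edge leaving $*$. For any
other edge,
\[
f_t\theta_a\Theta_s=f_t\Theta_t=\Theta'_tf_*=\theta'_a\Theta'_sf_*
=\theta'_af_s\Theta_s,
\]
and we cancel $\Theta_s$. The claim about products follows from
Lemma~\ref{lem:top}(2).

(3) The same spectral sequence applies. By cancellation, a solution of
\eqref{eq:edge} is determined by $f_{(0,\dots,0)}\in\F$. A nonzero solution
exists by (2).
\end{proof}

\begin{example}\label{ex:systems}
A \emph{meridional complete system}, in the sense of \cite{HMSZ}, consists of an
alpha object and of the data of a cube without the vertex $*$. All its vertices
use the same closed shadow $S_i$. This curve contains $c_i$, and otherwise misses
$b_t$ when $t_i=0$, so its weights are those of \eqref{eq:weight}. Its edge
classes are the generators of Alexander grading zero.

Take $\lambda_i=S_i$ in the proof of Lemma~\ref{lem:top}. Then the $b_t$ need no
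rescaling, and the edge classes are the top classes with no powers of $T_i$.
Moreover, $\sigma$ and $\tau$ give a monomial the same power of $T$. So for any
$b_*$, the two products along $*\to(0,\dots,0)\to t$ agree when $|t|=1$. By the
filling argument above, the system extends to a cube. The added chains form the
morphism which defines $\Gamma$ in \cite{Zem23,HMSZ}.
\end{example}

\section{Naturality}\label{sec:nat}

In this section, we define the transition maps and verify the hypotheses of
Theorem~\ref{thm:JTZ}.

\subsection{Transition maps on a fixed surface}

A \emph{model} $\cH$ for a framed splitting consists of an alpha object $\alpha$,
a cube $\cB$, and Floer data, with the whole family admissible. It defines a
module $X(\cH)$ by
\[
X_t=\CF(\alpha,b_t),\qquad
\delta_a(\xs)=\sum_{a=a_n\cdots a_1}\mu_{n+1}(\xs,\theta_{a_1},\dots,\theta_{a_n}).
\]
For a splitting of $M$ we have $X_*=\CF^-(Y_\Lambda(L),\ps)$. If $\cH$ extends a
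meridional complete system, then $\cX$ is the link surgery module of that system.

\begin{prop}\label{prop:fixed}
The modules $X(\cH)$, for all models of a framed splitting $\fS$, form a
transitive system in the homotopy category of modules.
\end{prop}

\begin{proof}
Call a tuple of models $(\cH_1,\dots,\cH_k)$ \emph{generic} if the family
$(\alpha_k,\dots,\alpha_1,\cB_1,\dots,\cB_k)$ is admissible. By
Lemma~\ref{lem:wind} and Proposition~\ref{prop:rigid}(1), given finitely many
generic tuples, there is one model which can be appended to each of them.

For a generic pair, extend the Floer data by (F1). Let $f$ represent the nonzero
class in $H_0\Mor(\cB_1,\cB_2)$, and let $\theta$ represent the top class of
$(\alpha_2,\alpha_1)$. Define
\[
\Psi_{12}=\mu_2^{\Tw}\bigl(\theta,\mu_2^{\Tw}(-,f)\bigr)\colon X(\cH_1)\to X(\cH_2).
\]
Its diagonal components are homotopy equivalences by Lemma~\ref{lem:top}(3) and
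(F2), so it is a homotopy equivalence. Consider a generic triple with Floer data.
The $A_\infty$ relations show that changes of $\alpha$ commute with changes of
$\cB$ up to homotopy. With Proposition~\ref{prop:rigid}(2), they give
\begin{equation}\label{eq:cocycle}
\Psi_{23}\circ\Psi_{12}\simeq\Psi_{13}.
\end{equation}

The map $\Psi_{12}$ does not depend on the extension of the Floer data. To see
this, append a model $\cH_3$ and fix data for $(\cH_1,\cH_3)$ and
$(\cH_2,\cH_3)$. Any data for $(\cH_1,\cH_2)$ agree with these on overlaps, so
all three extend to the triple. Then \eqref{eq:cocycle} gives
$\Psi_{12}\simeq\Psi_{23}^{-1}\Psi_{13}$.

For an arbitrary pair, take this formula as the definition, with $\cH_3$ generic
with respect to each of the two models. Two choices of $\cH_3$ give the same map,
by \eqref{eq:cocycle} and a fourth model. Transitivity follows by using the same
$\cH_3$ for all the models involved.
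\end{proof}

We write $F(\fS)$ for this transitive system. An isomorphism $k\colon\fS\to\fS'$
carries models to models and commutes with the maps $\Psi$. It thus induces a map
$F(k)$, functorially. We now quote the non-equivariant surgery formula.

\begin{thm}[{\cite[Theorem 6.1]{Zem23}}]\label{thm:surgery}
Every framed splitting has a model, given by a meridional complete system with
its beta curves in standard position, for which $\Gamma$ is a homotopy
equivalence over $\bR_*$.
\end{thm}

By Proposition~\ref{prop:fixed} and \eqref{eq:square}, the same is true of every
model. With Lemma~\ref{lem:top}(3), this shows that every $X(\cH)$ is coherent.

\subsection{Continuity}

\begin{prop}\label{prop:cont}
If an automorphism $k$ of $\fS$ is isotopic to the identity, then $F(k)=\id$.
\end{prop}

\begin{proof}
Fix a model, with module $X$. For each $N$, the rule $k\mapsto F(k)$ gives a
homomorphism from $\Diff_0(\operatorname{int}\Sigma^\circ)$ to the group of units
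of $[X,X]_N$. The source is infinite and simple, and the target is finite by
Lemma~\ref{lem:finite}. So $F(k)$ is the identity modulo every $I^N$. By
Lemma~\ref{lem:finite} again, $F(k)=\id$.
\end{proof}

\subsection{Stabilizations}

\begin{prop}\label{prop:stab}
If $\fS'$ is obtained from $\fS$ by replacing a disk in $\Sigma^\circ$ with a
punctured torus as in \textup{(F3)}, then there is an isomorphism
$\varsigma\colon F(\fS)\to F(\fS')$. Modulo each $I^N$, it is given by
$\xs\mapsto\hat\xs$ for long necks. These maps commute with isomorphisms, and
with each other when performed in disjoint disks.
\end{prop}

\begin{proof}
Fix $N$, and consider only models which miss the disk and whose Floer data are
split over it. For long necks, the chains $\hat\theta_a$ of such a model $\cH$
define a model $\hat\cH$ of $\fS'$. Here \eqref{eq:MC} holds exactly, because the
grading bounds the powers of $U_i$ which can occur in it. By (F3), the map
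$\xs\mapsto\hat\xs$ is an isomorphism $X(\cH)/I^N\to X(\hat\cH)/I^N$.

Apply (F3) to a generic pair of such models. The cycles $\hat f$ and $\hat\theta$
represent the nonzero classes. Hence the two isomorphisms intertwine the
transition maps, for all sufficiently long necks on either model. Keep the second
model and its neck fixed. We see that the resulting map
$F(\fS)/I^N\to F(\fS')/I^N$ is independent of the first model and of its long
neck. The curves $\xi,\eta$ and the identification used to insert the neck are
unique up to isotopy, so by Proposition~\ref{prop:cont} they do not matter
either.

These maps and their inverses are compatible as $N$ varies. By
Lemma~\ref{lem:finite} they lift uniquely to an isomorphism $\varsigma$, and
identities may be checked modulo each $I^N$. Commutation with isomorphisms is
then tautological. Finally, the same argument applies to two disks at once, and
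both composites of single stabilizations equal the resulting map.
\end{proof}

\subsection{Simple handleswaps}

Call the punctured torus created by a stabilization a \emph{bubble}. Suppose an
automorphism $k$ permutes a set of disjoint bubbles. It induces an automorphism
$\bar k$ of the destabilized splitting, and $F(k)$ is conjugate to $F(\bar k)$ by
Proposition~\ref{prop:stab}. If $\bar k$ is supported in a disk, it is isotopic
to the identity, and so $F(k)=\id$. In particular, an automorphism supported in a
bubble acts trivially.

\begin{prop}\label{prop:swap}
Suppose $\fS$ has the genus two splitting of $S^3$ as a connected summand, along
a subsurface $P\subset\Sigma^\circ$. Every diffeomorphism which is supported in
$P$ and preserves this splitting of $S^3$ acts trivially on $F(\fS)$.
\end{prop}

\begin{proof}
Let $\mathcal{G}$ be the group of these diffeomorphisms, up to isotopy relative
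to $\partial P$. By Proposition~\ref{prop:cont}, $F$ defines a homomorphism
$\rho$ on $\mathcal{G}$. Cap off $P$ with a disk $\Delta$ to get a closed surface
$\bar P$. Choose disjoint bubbles $P_1,P_2\subset P$, so that $\Delta$ lies in
the annulus $\bar P\setminus(P_1\cup P_2)$.

If $k\in\mathcal{G}$ preserves $P_1$ or $P_2$, then destabilizing that bubble
leaves a diffeomorphism supported in a bubble. If $k$ exchanges $P_1$ and $P_2$,
then destabilizing both leaves a diffeomorphism supported in a disk. In either
case $\rho(k)=1$.

Capping off maps $\mathcal{G}$ onto the genus two Goeritz group, the group of
mapping classes of $\bar P$ which preserve both handlebodies. The kernel is
generated by the twist along $\partial P$ and by pushes of $\Delta$ along
generators of $\pi_1(\bar P)$ \cite[Section 4.2]{FM}. We can choose each of these
loops to miss $P_1$ or $P_2$. So $\rho$ factors through the Goeritz group.

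That group is generated by three classes $g_1,g_2,g_3$ which preserve
$P_1\cup P_2$, and by a rotation $r$ of order three which satisfies
$r=g_3r^2g_3$; see \cite{Sch} and \cite[Theorem 2]{Akb}. After an isotopy in the
annulus, each $g_j$ fixes $\Delta$, so $\rho(g_j)=1$. The relation now reads
$\rho(r)=\rho(r)^2$, and therefore $\rho(r)=1$.
\end{proof}

\subsection{Proof of naturality}

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
Theorem~\ref{thm:JTZ} concerns unframed splittings, and its isotopies may rotate
$\partial\Sigma^\circ$. We first put $F$ in that form.

For a sutured splitting of a manifold diffeomorphic to $M$, a \emph{marking} is
an ordering of the punctured tori in $R_+$, with an oriented basis for the first
homology of each. A framing determines a marking, and every marking comes from a
framing after capping off. The kernel of the map from the mapping class group of
a punctured torus, relative to its boundary, to $SL_2(\Z)$ is infinite cyclic,
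generated by the boundary twist.

Take two framed splittings, and a diffeomorphism between their sutured splittings
which preserves the markings. By twisting near the boundary, we can isotope it to
an isomorphism. This isomorphism is unique up to isotopy through isomorphisms.
Indeed, two choices differ by boundary twists, and these act freely on framings.
By Proposition~\ref{prop:cont}, $F$ therefore descends to marked sutured
splittings, with diffeomorphisms acting through their free isotopy classes.

Now assign to a sutured splitting the family of these objects, indexed by all its
markings. A morphism of families is a bijection of index sets together with a
morphism for each index. The three hypotheses of Theorem~\ref{thm:JTZ} hold by
Propositions~\ref{prop:cont}, \ref{prop:stab} and \ref{prop:swap}. Moves within
$M$ preserve the marking given by the strong framing. We thus obtain a transitive
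system of maps $\Psi_{\cH\to\cH'}\colon X(\cH)\to X(\cH')$, for all models on all
Heegaard surfaces of $M$.

Finally, extend meridional complete systems to models as in
Example~\ref{ex:systems}, and restrict $\Psi$ to the types $t\ne*$. By
Proposition~\ref{prop:rigid}(3), the result does not depend on the extensions.
Tensoring with $\cD^\ell$ gives the statement for $\cC_\Lambda$.
\end{proof}

\begin{rem}\label{rem:same}
These are the transition maps of \cite{HMSZ}. On a fixed surface, those maps are
defined by degree zero morphisms of hypercubes whose diagonal components are top
classes, and such a morphism is unique by Proposition~\ref{prop:rigid}(3). The
maps for stabilizations and diffeomorphisms are given by the same formulas.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

In this section, we define the map induced by a symmetry and prove
Theorem~\ref{thm:main}.

The group $G=(\Z/2)^\ell\rtimes S_\ell$ acts on framed splittings, by renumbering
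the disks and by composing with $e$. It also acts on $\cP$ and on the rings
$R_t$. Permutations permute the indices, and the $i$-th involution acts by
\[
W_i\leftrightarrow Z_i,\qquad T_i\leftrightarrow T_i^{-1},\qquad
\sigma_i\leftrightarrow\tau_i.
\]
The map $e$ preserves $\beta_0,\beta_1,\beta_*$, exchanges $w$ and $z$, and
reverses the longitude. So a model for $\fS$ becomes a model for $g\fS$ after
relabeling and reversing the relevant shadows. By \eqref{eq:weight}, each weight
is replaced by its image under $g$. This relabeling commutes with all the maps of
Section~\ref{sec:nat}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The action of $\phi$ on the neighborhoods of the components is an element
$g\in G$. Let $\cH$ be a model on a Heegaard surface of $M$. Pushing forward by
$\phi$ and relabeling gives another such model $\phi\cH$, and a tautological
$g$-semilinear isomorphism $\phi_{\mathrm{can}}\colon X(\cH)\to X(\phi\cH)$. Put
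\[
f=\Psi_{\phi\cH\to\cH}\circ\phi_{\mathrm{can}}\colon X(\cH)\to X(\cH).
\]
The tautological maps commute with each move, so $f$ is independent of $\cH$ up
to homotopy. We identify its components.

Restricted to the types $t\ne*$, it is a $g$-semilinear endomorphism of
$\cX_\Lambda(Y,L)$. Equivalently, it is a type-$D$ morphism to
$\cX_\Lambda(Y,L)\boxtimes[\mathscr{E}_\phi]$, where $[\mathscr{E}_\phi]$ is the
rank one bimodule associated to $g$. By Remark~\ref{rem:same}, this is the map
$\cX(\phi)$ of \cite{HMSZ}. The induced endomorphism of
$\bigoplus_{t\ne*}X_t=\cC_\Lambda(Y,L)$ is $\cC(\phi)$.

On $X_*$, the map $\Psi_{\phi\cH\to\cH}$ is a composition of triangle maps with
top classes, stabilization maps and their inverses, and maps induced by isotopies
of the Heegaard surface in $(Y_\Lambda(L),\ps)$. Twisting near $D_i$ does not
change an isotopy class relative to $\ps$. Also, maps between finitely generated
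free $\bR_*$-complexes are homotopic if they are homotopic modulo every $I^N$, so
$\varsigma$ restricts to the usual stabilization map. Hence $\Psi_{\phi\cH\to\cH}$
restricts to the transition map of \cite{JTZ} (see \cite[Section 3]{Zem26} for
the multi-pointed complex), and $f_*=\CF(\Phi)$.

Since $f$ is a cycle, its remaining components are the homotopy
\eqref{eq:square}, which reads
\[
\cC(\phi)\circ\Gamma\simeq\Gamma\circ\CF(\Phi).
\]
This proves (1). Part (2) follows from (1) and Proposition~\ref{prop:base},
applied to $\Phi$ and $\Phi'$.
\end{proof}

\begin{rem}
If $\phi$ is isotopic to the identity through diffeomorphisms of strongly framed
links, then $\phi|_\Sigma$ is one of the moves in Theorem~\ref{thm:JTZ}. Hence
$\Psi_{\cH\to\phi\cH}\simeq\phi_{\mathrm{can}}$ and $\cX(\phi)\simeq\id$.
\end{rem}

\end{document}
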